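\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\huge\bf On Sharp Uncertainty Relations for the Electromagnetic Potential and the Potential Drop in QHE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center}
{\large\bf Abstract}
\end{center}
We derive uncertainty relations between the two dimensional vector potential and the electron position which hold in every gauge. For arbitrary states, also in inhomogeneous or quantized fields, we find the best constant as a function of the kinetic energy. For steady currents in a uniform field we find it as a function of the kinetic energy and the magnetic moment. It equals $(n+1)\hbar$ in the $n$-th Landau level. A sharp relation with the electrostatic potential drop follows, and we determine the maximal uncertainty for every channel of a convex edge. The widths of $70$ and $100\,\mu$m reported for potential drops on QHE samples cannot be identified with these edge uncertainties.

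\newpage
In 1997 Ghaboussi postulated a canonical commutator between the electromagnetic potential and the electron position, and inferred the relation $e\Delta A_m\cdot\Delta x_m\geq\hbar$ \cite{min}. He then interpreted the potential drops seen in quantum Hall (QHE) experiments \cite{font,diet} as evidence for it \cite{src}. That argument takes the magnetic length $l_B$ as the least width of the edge current and $\hbar/el_B$ as the maximal uncertainty of the potential. In ordinary quantum mechanics, however, $A_m(x)$ commutes with $x_n$, and $\Delta A_m$ depends on the gauge. Since one may choose $A_1=0$, the relation cannot hold for each component. For the sum over $m$, the commutator gives no information.

The established results nearest to this question are the following. The guiding centre coordinates obey $\Delta R_1\Delta R_2\geq l_B^2/2$ \cite{guid}. This gives $\Delta x_1\Delta x_2\geq(n+1)l_B^2$ in the $n$-th Landau level and so controls the Landau and symmetric gauges. For inhomogeneous fields there is a guiding centre version up to terms of order $\hbar^2$ \cite{jac}. Loss and Thaller sharply bounded the gradient of the density by the magnetic kinetic energy \cite{LT}. The minimum of the mean square of $A$ over gauges has been studied in other contexts \cite{A2}. Sharp upper bounds on the position variance are known for ground states \cite{BL,pan}. We know of no earlier sharp bound on $\Delta A\cdot\Delta x$ which holds in all gauges.

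\bigskip
Here we obtain such bounds without any new postulate. Let $\pi_m=-i\hbar\partial_m-eA_m$ and $B=\partial_1A_2-\partial_2A_1$, with the orientation chosen so that $e\langle B\rangle>0$. Put $l_B^2=\hbar/e\langle B\rangle$ and $\omega_c=e\langle B\rangle/M$, where $M$ is the electron mass. With $\Delta$ the standard deviation, define
\begin{equation}
P=\frac{e}{\hbar}(\Delta A_1\Delta x_1+\Delta A_2\Delta x_2),\qquad
\kappa=\frac{\langle\pi_1^2+\pi_2^2\rangle}{\hbar e\langle B\rangle},\qquad
\mu=\frac{\langle x_2\pi_1-x_1\pi_2\rangle}{\hbar}.
\end{equation}
Thus $\kappa$ is the kinetic energy in units of $\hbar\omega_c/2$, and $-\mu$ is the orbital magnetic moment in units of $e\hbar/2M$. Both are gauge invariant. In a many electron state these quantities refer to one of the electrons. The regularity assumptions are listed in \cite{reg}.

We divide the states into two groups. The {\it general} group contains all states. The {\it steady} group contains those whose one electron current density is divergence free. It includes every stationary state, whatever the disorder, confinement and interaction potentials.

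\medskip\noindent
{\bf (I)} {\it Every state, in every gauge and in any inhomogeneous or quantized magnetic field, has $\kappa\geq1$ and}
\begin{equation}\label{I}
P\geq\kappa-\sqrt{\kappa^2-1}.
\end{equation}
{\it Equality occurs for each $\kappa\geq1$.}

\medskip
Hence the proposed relation, summed over $m$, is true for $\kappa=1$. This covers the lowest Landau level and the Aharonov--Casher zero modes \cite{AC}. For each $\kappa>1$ some state violates it.

\medskip\noindent
{\bf (II)} {\it In a uniform classical field, every steady state obeys in every gauge}
\begin{equation}\label{II}
P\geq F(\kappa,\mu):=\max_{s=\pm1}\frac{(\mu+s)^2}{2(\kappa+s)},
\end{equation}
\begin{equation}\label{IIb}
\Delta x_1\Delta x_2\geq F\,l_B^2,\qquad
\Delta A_1^2+\Delta A_2^2\geq\frac F2\Big(\frac{\hbar}{el_B}\Big)^2 .
\end{equation}
{\it For $\kappa=1$ one has $\mu=1$ and we set $F=1$. For every $\kappa>1$ and every real $\mu$, some steady state with these values attains all three bounds. In a mixture of Landau eigenstates with mean level index $\bar n$,}
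\begin{equation}\label{LL}
e(\Delta A_1\Delta x_1+\Delta A_2\Delta x_2)\geq(\bar n+1)\hbar,
\end{equation}
{\it and this constant is optimal.}

\medskip
The experiments measure the electrostatic potential $\phi$. With $E=-\nabla\phi$, we define the potential drop across a state as the r.m.s.\ field times the width:
\[
U=\Delta E_1\Delta x_1+\Delta E_2\Delta x_2,\qquad u=\frac{eU}{\hbar\omega_c}.
\]

\noindent
{\bf (III)} {\it Let electrons move in a uniform classical field and a differentiable potential $\phi$, with a pair interaction $v(r)$ such that $v'\leq0$. Every bound stationary state obeys in every gauge}
\begin{equation}\label{III}
P\,(P+2u)\geq(1+|P-\mu|)^2\geq1 .
\end{equation}
{\it For each $u\geq0$ there is a case in which both inequalities are equalities.}

\medskip
A stationary state can therefore have $P<1$ only if it carries a potential drop $eU\geq\frac12\hbar\omega_c(P^{-1}-P)$.

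\bigskip
Let us now give the quantum mechanical basis of these relations. We use units in which $\hbar=e=M=\langle B\rangle=1$, and write the state as $\psi(x,q)$. The variable $q$ collects the spin, the other electrons, the label of a statistical mixture and, in (I), the photon amplitudes \cite{qed}. Integrals run over $x$ and $q$. Put
\[
\rho=|\psi|^2,\qquad j_m={\rm Re}\,\bar\psi\pi_m\psi,\qquad
\xi_m=x_m-\langle x_m\rangle,\qquad \alpha_m=A_m-\langle A_m\rangle .
\]

The idea is to replace the commutator by a conserved current. We say that a real vector field $J(x,q)$, which vanishes where $\rho$ does, has {\it circulation} $g$ if
\begin{equation}\label{circ}
\int\xi_2J_1=g,\qquad\int\xi_1J_2=-g,\qquad\int(\alpha_1J_1+\alpha_2J_2)=-g .
\end{equation}
Suppose that $g\neq0$, and let $Q_m=\int J_m^2/\rho$ and $Q=Q_1+Q_2<\infty$. As in the Cram\'er--Rao argument, the Schwarz inequality gives
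\begin{equation}\label{CS}
|g|\leq\Delta x_2\sqrt{Q_1},\qquad |g|\leq\Delta x_1\sqrt{Q_2},\qquad
|g|\leq\Delta A_1\sqrt{Q_1}+\Delta A_2\sqrt{Q_2}.
\end{equation}
Using the first two inequalities and then the third, we find
\begin{equation}\label{key}
P\geq|g|\,\frac{\Delta A_1\sqrt{Q_1}+\Delta A_2\sqrt{Q_2}}{\sqrt{Q_1Q_2}}
\geq\frac{g^2}{\sqrt{Q_1Q_2}}\geq\frac{2g^2}{Q}.
\end{equation}
The first two alone give $\Delta x_1\Delta x_2\geq2g^2/Q$. The third alone gives $\Delta A_1^2+\Delta A_2^2\geq g^2/Q$.

One such field exists in every state, namely $C=\frac12(-\partial_2\rho,\partial_1\rho)$. Partial integration yields
\[
\int\xi_2C_1=\tfrac12,\qquad\int\xi_1C_2=-\tfrac12,\qquad
\int\alpha\cdot C=-\tfrac12\int B\rho=-\tfrac12,
\]
so $C$ has circulation $1/2$ in every gauge. For $s=\pm1$ put $J^s=j+sC$. From $\bar\psi\pi_m\psi=j_m-\frac i2\partial_m\rho$ we obtain
\begin{equation}\label{Js}
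\bar\psi\,(\pi_1-is\pi_2)\psi=J^s_1-isJ^s_2 .
\end{equation}
Since $[\pi_1,\pi_2]=iB$, it follows that
\begin{equation}\label{Q}
\int\frac{|J^s|^2}{\rho}=\|(\pi_1-is\pi_2)\psi\|^2=\kappa+s .
\end{equation}
In particular $\kappa\geq1$. As $C=\frac12(J^+-J^-)$, the triangle inequality gives
\[
\int\frac{|C|^2}{\rho}\leq\tfrac14\big(\sqrt{\kappa+1}+\sqrt{\kappa-1}\big)^2
=\tfrac12\big(\kappa+\sqrt{\kappa^2-1}\big).
\]
For a uniform field this estimate is a form of the Loss--Thaller inequality \cite{LT}. Inserting it into (\ref{key}) with $g=1/2$ proves (\ref{I}). In the symmetric gauge $A^{\rm sym}=\frac12(-x_2,x_1)$, the state $e^{-\Omega|x|^2/4}$ with $\Omega\geq1$ has $P=1/\Omega$ and $\kappa=\frac12(\Omega+1/\Omega)$. It gives equality, which completes (I).

\bigskip
In the steady group the physical current is a second such field. Here $B=1$, so $A=A^{\rm sym}+\nabla\Lambda$ with $\Lambda$ independent of $q$. Steadiness implies
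\begin{equation}\label{cons}
\int j\cdot\nabla f=0\qquad\mbox{whenever}\qquad\langle|\nabla f|^2\rangle<\infty,
\end{equation}
for any $C^1$ function $f(x)$, however fast it grows. To see this, test the continuity equation with $\eta(x/R)\,T\tanh(f/T)$, where $\eta$ is a smooth cutoff equal to $1$ near the origin. Let $R\to\infty$ and then $T\to\infty$. Both limits are dominated, because $|j|$ and $|j||\nabla f|$ are integrable.

The choices $f=x_1$ and $f=x_2$ give $\int j=0$. The choice $f=x_1x_2$ gives $\int x_2j_1=-\int x_1j_2=\mu/2$. The choice $f=\Lambda$ gives
\[
\int A\cdot j=\int A^{\rm sym}\cdot j=-\mu/2 .
\]
Thus $j$ has circulation $\mu/2$, and $J^s$ has circulation $(\mu+s)/2$. Now (\ref{key}), the two bounds after it, and (\ref{Q}) prove (\ref{II}) and (\ref{IIb}). If $\kappa=1$, then $J^-=0$, so $\mu=1$ and the term $s=1$ gives $F=1$.

To prove optimality we work in the symmetric gauge and put $\zeta=x_1-isx_2$. Then $\pi_1-is\pi_2=-2i\partial_{\bar\zeta}+\frac i2s\zeta$. By (\ref{Js}), the condition $J^s=\lambda\rho\,(x_2,-x_1)$ is equivalent to
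\begin{equation}\label{drop}
\psi=f(\zeta,q)\,e^{-\Omega|x|^2/4},\qquad f\mbox{ entire in }\zeta,\qquad\Omega=s(2\lambda-1),
\end{equation}
and normalizability requires $\Omega>0$. We call (\ref{drop}) a {\it droplet} if its one electron density is rotationally symmetric. A droplet is steady, since $J^s$ and $C$ are both divergence free after integration over $q$. Writing $\sigma=\Delta x_1=\Delta x_2$, we obtain from (\ref{circ}) and (\ref{Q})
\begin{equation}\label{val}
\mu+s=2\lambda\sigma^2,\qquad\kappa+s=2\lambda^2\sigma^2,\qquad
P=\sigma^2,\qquad\Delta A_1^2+\Delta A_2^2=\sigma^2/2 .
\end{equation}
Every droplet with $\lambda\neq0$ therefore attains (\ref{II}) and (\ref{IIb}). This includes the maximum density droplet and the Laughlin droplets in a parabolic well, for any number of electrons \cite{FD}. The monomial $f=\zeta^\ell$ has $\Omega\sigma^2=\ell+1$, so mixtures of monomials realize every value $\Omega\sigma^2\geq1$.

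Now let $\kappa>1$ and $\mu$ be given, and let $s$ be a maximizing sign in (\ref{II}). Then $F>0$ and
\[
2F(\kappa+s)=(\mu+s)^2,\qquad 2F(\kappa-s)\geq(\mu-s)^2 .
\]
Subtraction gives $s(\mu-F)\geq0$. Choose $\sigma^2=F$ and $\lambda=(\mu+s)/2F$. Then
\[
\Omega\sigma^2=1+s(\mu-F)\geq1,
\]
so a droplet with these parameters exists. By (\ref{val}) it has the prescribed $\kappa$ and $\mu$.

Conversely, suppose that (\ref{II}) is an equality, with $\kappa>1$ and $\Delta A_1\Delta A_2>0$. Then all three inequalities (\ref{CS}) are equalities and $Q_1=Q_2$. This forces $J^s=\lambda\rho\,(\xi_2,-\xi_1)$ with $\lambda=Q_1/g\neq0$. Up to a translation and a gauge transformation, the state therefore has the form (\ref{drop}). Steadiness makes its density rotationally symmetric, so it is a droplet.

It remains to prove (\ref{LL}). A mixture of Landau eigenstates is steady. The guiding centre coordinates $R_1=x_1+\pi_2$ and $R_2=x_2-\pi_1$ commute with $\pi_m$, and
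\[
x_2\pi_1-x_1\pi_2=\pi_1^2+\pi_2^2+R_2\pi_1-R_1\pi_2 .
\]
The $R_m$ preserve the level and the $\pi_m$ change it, so the last two terms have zero mean. Hence $\mu=\kappa=2\bar n+1$ and $F=\bar n+1$. Mixtures of the states $(x_1-ix_2)^ne^{-|x|^2/4}$ give equality. This completes (II).

These bounds do not reduce to those for linear gauges. Take an equal mixture of two lowest level Gaussians centred at $(\pm d,0)$. Every linear gauge gives $P\geq\Delta x_1\Delta x_2>d$. But let $t$ be smooth, with $t=\pm1$ for $\pm x_1\geq1$. The potential $A=(-d\,t'(x_1)\,x_2,\;x_1-d\,t(x_1))$ also has $B=1$, and it gives $P\to1$ as $d\to\infty$.

\bigskip
The potential drop enters through the virial theorem. Let $W$ be the total potential energy. The equations of motion of the chosen electron are
\[
\dot x_m=\pi_m,\qquad\dot\pi_1=\pi_2-\partial_1W,\qquad\dot\pi_2=-\pi_1-\partial_2W .
\]
In a bound stationary state $\langle\pi_m\rangle=0$ and $\frac{d}{dt}\langle\xi\cdot\pi+\pi\cdot\xi\rangle=0$. Therefore
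\begin{equation}\label{vir}
\kappa-\mu=\langle\xi\cdot\nabla W\rangle
=\langle\xi\cdot\nabla\phi\rangle+\tfrac12\sum_{k\neq1}\langle r_{1k}\,v'(r_{1k})\rangle\leq u .
\end{equation}
Here $r_{1k}$ is the distance to the $k$-th electron. The second equality uses exchange symmetry, and the last step uses $v'\leq0$ and the Schwarz inequality.

By (II), $2P(\kappa+s)\geq(\mu+s)^2$ for both signs, that is, $2P\kappa\geq1+\mu^2+2|P-\mu|$. With (\ref{vir}) this gives
\[
P^2+2Pu\geq P^2-2P\mu+2P\kappa\geq(1+|P-\mu|)^2,
\]
which is (\ref{III}). The ground state of one electron in $\phi=(\Omega^2-1)|x|^2/8$, with $\Omega\geq1$, is $e^{-\Omega|x|^2/4}$. It has $P=\mu=1/\Omega$ and $u=\frac12(\Omega-1/\Omega)$, so $P(P+2u)=1$. This completes (III).

\bigskip
We turn to the {\it edge} of the sample. The product considered in \cite{src} pairs the Hall component $A_H$ along the edge with the width $\Delta x_H$ across it. Take a straight edge with transverse coordinate $x=x_H$ in an open interval $I$, whose finite endpoints, if any, are hard walls. In a gauge which is invariant under translations along the edge, $A_H=Bx+{\rm const}$. Hence
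\[
\Delta A_H=B\,\Delta x_H,\qquad P_H:=\frac e\hbar\,\Delta A_H\Delta x_H=\frac{\Delta x_H^2}{l_B^2}.
\]
At wave number $k$ along the edge, the channels $n=0,1,2,\dots$ are the normalized eigenfunctions $\varphi_n$ of \cite{halp}
\[
h=-\tfrac12\partial_x^2+\tfrac12(x-k)^2+\phi(x).
\]

\noindent
{\bf (IV)} {\it Suppose that $e\phi-\frac12\gamma M\omega_c^2x^2$ is convex on $I$ for some $\gamma>-1$. Then for every $n$ and $k$,}
\begin{equation}\label{IV}
P_H\leq\frac{n+\frac12}{\sqrt{1+\gamma}},
\end{equation}
{\it with equality for $I=\mathbb R$ and $e\phi=\frac12\gamma M\omega_c^2x^2$ plus any linear term. In particular, for convex edges}
\begin{equation}\label{max}
(\Delta A_H)_{\rm max}=\sqrt{n+\tfrac12}\;\frac{\hbar}{el_B},\qquad
(\Delta x_H)_{\rm max}=\sqrt{n+\tfrac12}\;l_B .
\end{equation}
{\it For $I=\mathbb R$ and any differentiable $\phi$, every channel also obeys the sharp bound}
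\begin{equation}\label{low}
P_H(P_H+u_H)\geq\tfrac14,\qquad u_H=\frac{e\,\Delta E\,\Delta x_H}{\hbar\omega_c}.
\end{equation}

\medskip
We use two theorems of Brascamp and Lieb \cite{BL}. First, let $G\subset\mathbb R^N$ be open and convex, and let $w$ be convex on $G$. Then the Dirichlet ground state of $-\frac12\nabla^2+\frac12\Omega^2|y|^2+w(y)$ is $e^{-\Omega|y|^2/2}$ times a log-concave function. Second, if a probability density is $e^{-\Omega|y|^2}$ times a log-concave function, then the variance of $a\cdot y$ is at most $|a|^2/2\Omega$.

These theorems concern ground states, whereas $\varphi_n$ has $n$ nodes. We therefore apply them to an auxiliary Fermi sea. Put $\Omega^2=1+\gamma$, so that the potential in $h$ is $\frac12\Omega^2x^2$ plus a convex function. The Slater determinant $\Phi_N$ of $\varphi_0,\dots,\varphi_{N-1}$ is the antisymmetric ground state of $\sum_{i=1}^Nh(y_i)$. Antisymmetric functions correspond, by restriction, to functions with Dirichlet conditions on the convex set
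\[
G=\{y\in I^N:\ y_1<\dots<y_N\}.
\]
Thus $\Phi_N$ restricts to the Dirichlet ground state on $G$, and the variance of $y_1+\dots+y_N$ is at most $N/2\Omega$. With $x_{ab}=\langle\varphi_a,x\varphi_b\rangle$, this variance in a Slater determinant is
\[
S_N=\sum_{a<N\leq b}|x_{ab}|^2\leq\frac N{2\Omega},\qquad S_0=0 .
\]
By completeness,
\[
\Delta x_H^2=\sum_{a<n}|x_{an}|^2+\sum_{b>n}|x_{nb}|^2\leq S_n+S_{n+1}\leq\frac{2n+1}{2\Omega},
\]
which is (\ref{IV}). For quadratic $\phi$ the $\varphi_n$ are shifted oscillator functions, and equality holds.

For (\ref{low}), put $p=-i\partial_x$. The virial theorem for $h$ gives
\[
\langle p^2\rangle=\langle(x-\langle x\rangle)(x-k+\phi')\rangle\leq P_H+u_H .
\]
Multiply by $\Delta x_H^2=P_H$ and use Heisenberg's inequality. Equality holds for $n=0$ and $\phi=\frac12\gamma x^2$ with $\gamma\geq0$. This completes (IV).

Thus a maximal uncertainty of order $\hbar/el_B$ does exist for convex edges. It is reached in a uniform Hall field and belongs to the {\it widest} channel. Contrary to the assumption of \cite{src}, $l_B$ is not a least width: a channel can be arbitrarily narrow, at the cost in potential drop given by (\ref{low}). For an edge of any shape, we still have $\Delta x_H^2\leq\langle(x-k)^2\rangle\leq\kappa$, or in ordinary units
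\begin{equation}\label{any}
\Delta x_H\leq\sqrt\kappa\;l_B .
\end{equation}

\bigskip
Finally we compare with the two experiments which were treated quantitatively in \cite{src}. We take the densities $n_e$, the filling factors $\nu$ and the widths as quoted there, and use $l_B^2=\nu/2\pi n_e$. With spin degeneracy, the occupied channels are $n=0$ at $\nu=2$ and $n=0,1$ at $\nu=4$. For the highest occupied channel, (\ref{max}) gives:

\begin{center}
\begin{tabular}{ccccccc}
Ref. & $n_e$ (m$^{-2}$) & $\nu$ & $l_B$ & $(\Delta x_H)_{\rm max}$ & $(\Delta A_H)_{\rm max}$ (T\,m) & reported width\\ \hline
\cite{font} & $5.0\cdot10^{15}$ & 4 & 11.3 nm & 13.8 nm & $7.1\cdot10^{-8}$ & $70\,\mu$m\\
\cite{diet} & $3.7\cdot10^{15}$ & 2 & 9.3 nm & 6.6 nm & $5.0\cdot10^{-8}$ & $100\,\mu$m
\end{tabular}
\end{center}

The reported widths exceed the maximal position uncertainties by more than three orders of magnitude. Giving up convexity does not close the gap, since by (\ref{any}) a channel with such an r.m.s.\ width would need $\kappa>10^7$.

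Nor can the widths equal $\Delta A_H$, which is not a length. The agreement found in \cite{src} comes from setting $\hbar/e=1\,\mu{\rm m}^2$, whereas $\hbar/e=6.58\cdot10^{-16}\,{\rm T\,m}^2$. The same objection applies to the second group of experiments discussed there. Moreover, the quoted data give $1.22$, not $1.4$, for the ratio of the magnetic lengths, and the authors of \cite{font} identify their $70\,\mu$m as the lateral resolution of the apparatus.

The measured profiles therefore give no evidence for the postulated commutator. We have not derived these profiles, which are a problem of Hall electrostatics \cite{elec}. The connection between potential drop and potential uncertainty which does follow from quantum mechanics is given by the sharp relations (\ref{III}) and (\ref{low}).

\bigskip
\renewcommand{\refname}{Footnotes and references}
\begin{thebibliography}{99}
\bibitem{reg}
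In (I)--(III) we assume that $A$ is $C^1$ in $x$ on the plane, and that $\langle|x|^2\rangle$, $\langle|A|^2\rangle$, $\langle|B|\rangle$ and $\kappa$ are finite. In (I) and (II), a wave function confined by hard walls is extended by zero. Partial integrations are done with a cutoff $\eta(x/R)$. The extra terms are $O(1/R)$, because $\rho$, $|x|\rho$, $|A|\rho$ and $|j|$ are integrable. For (\ref{Q}) one integrates the identity
\[
|(\pi_1-is\pi_2)\psi|^2=|\pi_1\psi|^2+|\pi_2\psi|^2+s\,(B\rho+\partial_1j_2-\partial_2j_1)
\]
and uses that $\nabla\psi=0$ almost everywhere on the zero set of $\psi$. Where the virial theorem is used, its terms are assumed to be finite.
\bibitem{qed}
The quantized potentials $\hat A_m(x)$, taken in the Coulomb gauge with an ultraviolet cutoff, commute at equal times. In the representation which diagonalizes them, they are real functions $A_m(x,q)$ which are smooth in $x$. The proof of (I) allows any such dependence on $q$, and hence also gauge functions which depend on $q$.
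\end{thebibliography}

\end{document}
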